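\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}
\newcommand{\ep}{\varepsilon}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\pf}{\noindent\textbf{\emph{Proof}}: }
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}

\title{\bf Non-existence of the vanishing viscosity limit for non-isentropic Navier-Stokes equations with finite energy data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the vanishing viscosity limit of the one-dimensional non-isentropic Navier-Stokes equations need not exist. The gas is polytropic with $1<\gamma<2$, has constant viscosity, and does not conduct heat. We construct initial data of finite energy, independent of the viscosity and with density bounded below, for which the solutions have no limit as the viscosity tends to zero. Convergence fails in the sense of distributions, on every time interval $(0,T)$. Such data are dense in the energy space.

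The data consist of heavy cold layers separated by light hot layers, accumulating at one end of the gas. The heavy layers move like elastic bodies and are aimed at a sequence of triple collisions. The outcome of each collision decides the outcome of the next larger one, and the smallest effective collision is decided by the viscosity. The proof combines a scaling argument, an analysis of a viscous three-body problem, and a relative entropy estimate that is uniform in the density contrast.
\end{abstract}

\section{Introduction}

We consider the one-dimensional compressible Navier-Stokes system without heat conduction, in Lagrangian coordinates:
\begin{equation}\label{ns}
\left\{\begin{aligned}
&v_t-u_x=0,\\
&u_t+p_x=\ep\Big(\frac{u_x}{v}\Big)_x,\\
&\Big(e+\frac{u^2}{2}\Big)_t+(pu)_x=\ep\Big(\frac{uu_x}{v}\Big)_x,
\end{aligned}\right.
\end{equation}
for $t>0$ and $x$ in a bounded interval $\Omega=(x_-,x_+)$. Here $v$ is the specific volume, $u$ the velocity, $e$ the internal energy and $\ep>0$ the viscosity. The gas is polytropic,
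$$p=\frac{R\theta}{v},\qquad e=\frac{R\theta}{\gamma-1},\qquad 1<\gamma<2,$$
where $\theta$ is the temperature. It is surrounded by vacuum, so the stress
\begin{equation}\label{stress}
\sigma=p-\ep\frac{u_x}{v}=\frac{(\gamma-1)e-\ep u_x}{v}
\end{equation}
vanishes at both ends. The initial data $(v_0,u_0,e_0)$ do not depend on $\ep$. Formally, \eqref{ns} tends to the full compressible Euler system as $\ep\to0$.

A basic expectation in one-dimensional gas dynamics is that this limit exists and selects the physical solution of the Euler system. Several results support it. Bianchini-Bressan \cite{BB} proved convergence for small BV data with artificial viscosity. For the isentropic gas with physical viscosity, Hoff-Liu \cite{HL} treated shock data, and Kang-Vasseur \cite{KV} proved stability of weak shocks among inviscid limits. Chen-Kang-Vasseur \cite{CKV} reached small BV solutions, and Li-Wang-Wang \cite{LWW} treated interacting shocks. For large data of finite energy, Chen-Perepelitsa \cite{CP} obtained convergence along a subsequence.

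For the non-isentropic, heat-conducting gas, convergence is known for rarefaction waves with a contact discontinuity \cite{HJW}, for a weak shock (Huang-Wang \cite{HW}), and for general entropy waves (Faile, Lacroix-Violet and Vasseur \cite{FLV}). Huang and Wang regard results of this kind as steps toward justifying the limit for general data.

In this paper we prove that, for the system \eqref{ns}, the limit does not exist for general data of finite energy.

We first fix the class of data and solutions. The data are called \emph{admissible} if the following conditions hold:
\begin{itemize}
\item On $[x_0,x_+]$, for every $x_0>x_-$, the functions $v_0,e_0$ are positive step functions and $u_0$ is Lipschitz.
\item $v_0$ is bounded, $\int_\Omega(u_0^2+e_0)\,dx<\infty$, and $u_0'\le Ce_0$ for some constant $C$.
\end{itemize}
The last condition makes the initial stress nonnegative for small $\ep$. A \emph{solution} is a triple $(v,u,e)$ with the following properties.
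\begin{itemize}
\item[(S1)] For all $x_0>x_-$ and $T>0$, the functions $v,1/v,e$ are positive and bounded on $(0,T)\times(x_0,x_+)$, and
$$u\in L^\infty(0,T;H^1(x_0,x_+)),\qquad 0\le\sigma\in L^2(0,T;H^1(x_0,x_+)).$$
The data are attained, and $v_t=u_x$, $u_t=-\sigma_x$, $e_t=-\sigma u_x$ almost everywhere.
\item[(S2)] $\sigma(t,x_+)=0$ and $\int_0^t\sigma(s,x)\,ds=\int_{x_-}^x(u_0-u(t))\,dx'$.
\item[(S3)] For every $t$, the total energy $\int_\Omega(u^2/2+e)\,dx$ does not exceed its initial value.
\end{itemize}
Thus a solution is a strong solution away from $x_-$, and (S2) is the boundary condition at $x_-$ in weak form. Proposition \ref{exist} below shows that solutions exist globally for all admissible data and all small $\ep$.

\begin{theorem}\label{thm1}
Let $1<\gamma<2$. There are admissible initial data, a sequence $\ep_n\to0$, an interval $\omega\subset\Omega$ and a number $h>0$ with the following properties. For any choice of solutions $(v^{\ep_n},u^{\ep_n},e^{\ep_n})$ with these data:

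$\bullet$ For all $t\ge1$,
\begin{equation}\label{osc}
\int_\omega u^{\ep_n}(t,x)\,dx\ge 10.5\,h\quad(n\ \text{odd}),\qquad
\int_\omega u^{\ep_n}(t,x)\,dx\le 9.7\,h\quad(n\ \text{even}).
\end{equation}

$\bullet$ For every $T>0$, the sequence $u^{\ep_n}$ has no limit in $\mathcal D'((0,T)\times\Omega)$.
\end{theorem}

\begin{theorem}\label{thm2}
Let $1<\gamma<2$ and $\Omega=(0,1)$. The admissible data for which the second conclusion of Theorem \ref{thm1} holds, for some sequence $\ep_n\to0$, are dense in
$$\{(v,u,e)\in L^1\times L^2\times L^1:\ v,e\ge0\}.$$
\end{theorem}

\begin{remark}
The failure is not caused by the weak notion of solution at $x_-$. For $\ep=\ep_n$, the proof uses the gas to the left of a point $a_n>x_-$ only through upper bounds on its mass and energy. The same estimates hold if that gas is deleted, which leaves bounded data.
\end{remark}

\begin{remark}
The theorems have two limitations. First, the initial density, velocity and temperature are unbounded near $x_-$. Second, the heat conductivity is zero, whereas in \cite{HW} it is comparable to the viscosity. We have not been able to remove either restriction. We also do not claim that the subsequential limits are weak solutions of the Euler system.
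\end{remark}

We now describe the proof. A very dense cold layer, which we call a slab, behaves like a point mass. A very light layer, which we call a cushion, behaves like a nonlinear spring. When the cushions have little energy, the slabs form a billiard on the line, and a billiard is discontinuous at a triple collision.

We aim two slabs at a heavy third one, the wall, so that all three would meet at the same instant. An arbitrarily small change in the velocity of the first slab then changes the impulse received by the wall by a fixed amount. For the masses that we choose, a \emph{larger} initial kick produces a \emph{smaller} impulse. The wall serves as the first slab of a larger and slower device of the same kind, and so on.

It remains to start this chain. Viscosity heats the cushions and forces a definite order of collisions (Lemma \ref{le-out}). At viscosity $\ep_n$ this effect decides the $n$-th collision, whatever the smaller devices do. The $n-1$ larger devices are effectively inviscid, and each of them reverses the signal. The final outcome therefore depends on the parity of $n$.

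The analytic difficulty is that the gas in the smaller devices cannot be described, and may contain strong shocks. We handle it through one energy inequality, \eqref{kick}, which passes from each device to the next. The relative entropy estimate behind it uses a reference velocity built from the volumes of the actual solution. It requires no pointwise bounds, and it is uniform as the cushions become massless.

Several ingredients are classical. The relative entropy method goes back to Dafermos \cite{Da} and DiPerna \cite{Di}. The lower bound on $v$ by the impulse is due to Kazhikhov-Shelukhin \cite{KS}. The parabolic equation for $\sigma$ is used by Li \cite{Li}. Colombo-Guerra-Schleper \cite{CGS} derived the motion of a rigid droplet in a gas by a different singular limit. For the geometry of collisions on a line see Galperin \cite{Ga}, and for non-uniqueness in infinite systems of colliding particles see Lanford \cite{La}. Energy transfer through self-similar layered media was studied by Zababakhin \cite{Za}. Non-convergence caused by the parity of the smallest active scale appears, for passive scalars, in Colombo-Crippa-Sorella \cite{CCS}.

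The paper is organized as follows. Sect.~\ref{s2} studies the three-body problem. Sect.~\ref{s3} constructs the data and proves the theorems, assuming three propositions. These are proved in Sect.~\ref{s4}.

\textbf{Notation.} We write $\alpha=1/\gamma$, and $\|\cdot\|$ is the $L^2$ norm in $x$. The \emph{volume} of an interval of gas is the integral of $v$ over it, and its \emph{mass} is its length. We set
$$\cI^-=[9,\,9.5],\qquad \cI^+=[10.5,\,11].$$

\section{Viscous triple collision}\label{s2}

Three bodies with masses $(M_1,M_2,M_3)=(1,2,M)$ and velocities $V_i$ are separated by two cushions with lengths $L_j$ and energies $H_j$. They obey
\begin{equation}\label{ode}
\begin{gathered}
L_j'=V_{j+1}-V_j,\qquad M_iV_i'=F_{i-1}-F_i,\qquad H_j'=-F_jL_j',\\
F_j=\frac{(\gamma-1)H_j-\ep L_j'}{L_j}\quad(j=1,2),\qquad F_0=F_3=0.
\end{gathered}
\end{equation}
The initial data are
\begin{equation}\label{ode0}
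L=(2,1),\qquad V=(V^0,1,0),\qquad H=(H^0,H^0).
\end{equation}
The \emph{parameters} $(\ep,H^0,V^0)$ range over $[0,1]\times[0,\frac14]\times[\frac52,\frac72]$, with $\ep+H^0>0$.

The energy $\sum M_iV_i^2/2+H_1+H_2$ is conserved, and
$$(H_jL_j^{\gamma-1})'=\ep L_j^{\gamma-2}(L_j')^2 .$$
Hence the solution is global, $L_j>0$, and $|V_1|\le4$. If $V^0=3$, free flight would close both gaps at time $1$.

We say that the solution \emph{exits at time $T$ with type $s\in\{+,-\}$ and residual $\delta$} if, at time $T$,
\begin{equation}\label{exit}
V_1<V_2<-\tfrac12,\qquad MV_3\in\operatorname{int}\cI^s,\qquad H_1+H_2<\delta .
\end{equation}
These are open conditions. We first compute the two outcomes of the elastic billiard with the same masses.

\begin{lemma}\label{le-bil}
There are $M_0\ge2000$ and $d_0\in(0,\frac12)$ such that the following holds for $M\ge M_0$ and $|d|\le d_0$. Start the billiard with velocities $(3+d,1,0)$ and positive gaps that do not close simultaneously. Then there are exactly three collisions, all binary, and the final velocities satisfy the first two conditions in \eqref{exit}. The type is $-$ if bodies $1,2$ collide first, and $+$ if bodies $2,3$ collide first. If the gaps are $(2,1)$ and $d\ne0$, all collisions occur before time $2$.
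\end{lemma}

\pf Take first $d=0$ and $M=\infty$. A collision of bodies $1,2$ acts by
$$(V_1,V_2)\mapsto\tfrac13(-V_1+4V_2,\ 2V_1+V_2).$$
A collision with the wall reverses $V_2$ and gives the wall the impulse $4V_2$. The two orders give
\begin{align*}
&(3,1)\to(\tfrac13,\tfrac73)\to(\tfrac13,-\tfrac73)\to(-\tfrac{29}9,-\tfrac59),&&\text{total impulse }\tfrac{28}3,\\
&(3,1)\to(3,-1)\to(-\tfrac73,\tfrac53)\to(-\tfrac73,-\tfrac53),&&\text{total impulse }\tfrac{32}3.
\end{align*}
After each of the first two collisions exactly one gap is closing, and that gap is positive. After the third collision both gaps are opening. All these inequalities are strict, so they persist for small $d$ and $1/M$. For the gaps $(2,1)$, the collisions occur at times $1+O(|d|)$. \qed

\begin{lemma}\label{le-lim}
Consider a sequence of solutions of \eqref{ode} on $[0,T]$ such that $\ep\to0$, $H_j(0)\to0$, and $(L,V)(0)$ converges to a state with positive gaps. Suppose that $0\le F_j\le\kappa L_j^{-\gamma}$ with $\kappa\to0$. Suppose also that the billiard issued from the limit state has finitely many collisions in $[0,T]$, all binary with nonzero relative velocity, and none at time $T$. Then $V(T)$ tends to the velocity of the billiard, and $H_j(T)\to0$.
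\end{lemma}

\pf The velocities are bounded, hence so are the impulses $\int_0^TF_j\,dt$. Along a subsequence, $L_j$ converges uniformly and $V$ converges almost everywhere. Moreover, $F_j\,dt$ converges to a nonnegative measure carried by the set where the limit of $L_j$ vanishes. Therefore
$$(\gamma-1)\int_0^TH_j\,dt=\int_0^T(F_jL_j+\ep L_j')\,dt\to0,$$
and the limit motion conserves kinetic energy almost everywhere.

The limit motion is free while both gaps are positive. Near a time when only the gap $L_j$ vanishes, that gap is convex and nonnegative, and the remaining body moves freely. Conservation of momentum and energy fixes $|L_j'|$, so the collision is elastic. By induction on the collisions, the limit is the billiard. Near time $T$ we have $F_j\to0$ uniformly, which gives the convergence of $V(T)$ and $H_j(T)$. \qed

The next lemma is the source of the non-convergence. Without viscosity the outcome depends on the sign of $V^0-3$. With viscosity, the case $V^0=3$ has a definite outcome.

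\begin{lemma}\label{le-out}
Let $M\ge M_0$, $\delta>0$ and $0<r\le d_0$.
\begin{itemize}
\item[(i)] For all sufficiently small $H^0>0$, all $d\in[r/2,r]$ and both signs $s$, the solution with parameters $(0,H^0,3+sd)$ exits at time $2$ with type $-s$ and residual $\delta$.
\item[(ii)] For all sufficiently small $\ep>0$, the solution with parameters $(\ep,0,3)$ exits at some time $T\le2$ with type $+$ and residual $\delta$.
\end{itemize}
\end{lemma}

\pf (i) Here $F_j=(\gamma-1)H^0L_j(0)^{\gamma-1}L_j^{-\gamma}$. Bodies $1,2$ collide first exactly when $s=+$. Apply Lemmas \ref{le-bil} and \ref{le-lim} along arbitrary sequences with $H^0\to0$ and $d$ convergent.

(ii) Set $B_j=F_jL_j^\gamma$. From \eqref{ode},
\begin{equation}\label{B}
B_j'=-\ep L_j^{\gamma-1}L_j'',\qquad L_1''=\tfrac32F_1-\tfrac12F_2,\qquad L_2''=(\tfrac12+\tfrac1M)F_2-\tfrac12F_1 .
\end{equation}
Since $L_j'(0)=-L_j(0)$, we have $B_j(0)=\ep L_j(0)^\gamma>0$. The system \eqref{B} is linear and cooperative in $(B_1,B_2)$, so $F_j>0$. The impulses are bounded, so $\int_0^2|L_j''|\,dt\le C$. Hence
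\begin{equation}\label{Fb}
0<F_j\le C\ep L_j^{-\gamma}\quad\text{on }[0,2].
\end{equation}

As long as $L_j\ge\frac12L_j(0)(1-t)$ for both $j$, we have $F_j\le C\ep(1-t)^{-\gamma}$. Because $\gamma<2$, this implies $|L_j-L_j(0)(1-t)|\le C\ep$. A continuity argument shows that these bounds hold up to the time $t_\ep=1-N\ep$, where $N$ is a large constant independent of $\ep$. In particular,
$$V(t_\ep)=(3,1,0)+O(\ep^{2-\gamma}),\qquad H_j(t_\ep)=O(\ep^{2-\gamma}).$$

For fixed $t<1$, \eqref{B} gives $B_j(t)=B_j(0)+O(\ep^2)$. Thus $F_j(t)/\ep\to(1-t)^{-\gamma}$ for both $j$. We apply dominated convergence to
$$L_j(t_\ep)=L_j(0)N\ep+\int_0^{t_\ep}(t_\ep-t)L_j''\,dt$$
and obtain
$$\frac{L_1(t_\ep)}{\ep}\to2N+\frac1{2-\gamma},\qquad \frac{L_2(t_\ep)}{\ep}\to N+\frac1{(2-\gamma)M}.$$
The closing speeds are $2$ and $1$. Since $M>2$, the second gap closes first.

The change of variables $t=t_\ep+\ep\tilde t$, $L=\ep\tilde L$ leaves \eqref{ode} invariant. It turns \eqref{Fb} into $0<\tilde F_j\le C\ep^{2-\gamma}\tilde L_j^{-\gamma}$. Lemmas \ref{le-bil} and \ref{le-lim} now give the conclusion, with $T=t_\ep+O(\ep)$. \qed

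\section{Proof of the main result}\label{s3}

\subsection{Reformulation of the problem}

For a solution, define the impulse transmitted through $x$ by
\begin{equation}\label{J}
J(t,x)=\int_0^t\sigma(s,x)\,ds=\int_{x_-}^x(u_0-u)\,dx'=\int_x^{x_+}(u-u_0)\,dx'.
\end{equation}
It is nondecreasing in $t$, because $\sigma\ge0$. Define also
$$E(t;a,b)=\int_a^b\Big(\frac{u^2}2+e\Big)dx,\qquad Q(t,a)=E(0;x_-,a)-E(t;x_-,a).$$
Thus $Q(t,a)$ is the energy lost by the gas to the left of $a$. By (S3),
\begin{equation}\label{EQ}
E(t;a,x_+)\le E(0;a,x_+)+Q(t,a).
\end{equation}

Let $a$ be the left end of a slab, that is, of an interval of mass $m$ on which $u_0$ equals a constant $U$. We say that the slab is \emph{kicked at time $t_0$ with strength $I$, escape velocity $w$ and defect $\delta$} if $I=J(t_0,a)$ and
\begin{equation}\label{kick}
Q(t,a)\le UI+\frac{I^2}{2m}+w\big(J(t,a)-I\big)+\delta\qquad\text{for all }t\ge t_0 .
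\end{equation}
The first two terms are the kinetic energy that a rigid body gains from the impulse $I$. The third term expresses that the gas on the left then recedes with velocity at most $w$. Property \eqref{kick} remains true if $w$ or $\delta$ is increased.

The class of solutions is invariant under translations in $x$ and under the scaling
\begin{equation}\label{scal}
x=m\tilde x,\quad t=\lambda\tilde t,\quad u=\bar U+c\tilde u,\quad e=c^2\tilde e,\quad v=\frac{c\lambda}{m}\tilde v,\quad \ep=mc\,\tilde\ep .
\end{equation}
Under this scaling $J=mc\,\tilde J$ and $Q-\bar UJ=mc^2\tilde Q$. Hence \eqref{kick} is invariant, with $w=\bar U+c\tilde w$ and $\delta=mc^2\tilde\delta$. Note that $\tilde\ep$, $\tilde J$ and $\tilde Q$ are obtained without any factor of $\lambda$.

A \emph{standard block} is an interval $[a,b]\subset\overline\Omega$, with $a>x_-$, made of consecutive intervals
$$S_1,\ C_1,\ S_2,\ C_2,\ S_3\qquad\text{of masses}\qquad 1,\ \mu,\ 2,\ \mu,\ M,$$
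and carrying the following data:
\begin{itemize}
\item $u_0=U,1,0$ on the slabs $S_1,S_2,S_3$, and $u_0$ is affine on the cushions $C_1,C_2$.
\item $e_0=H^0/\mu$ on both cushions, $v_0=2/\mu$ on $C_1$, and $v_0=1/\mu$ on $C_2$.
\end{itemize}
We write $S=S_1\cup S_2\cup S_3$.

\begin{proposition}[Global existence]\label{exist}
For admissible data and every $\ep>0$ with $\ep u_0'\le(\gamma-1)e_0$, there is a global solution.
\end{proposition}

\begin{proposition}[A-priori estimates]\label{priori}
Fix $M\ge M_0$ and $E_*,T,\delta,\delta'>0$. Let $\cK$ be a compact set of parameters for which the solutions of \eqref{ode}, \eqref{ode0} all exit at time $T$ with type $s$ and residual $\delta$. There is $\eta>0$ with the following property. Suppose that a solution of \eqref{ns} has total energy at most $E_*$ and contains a standard block such that
\begin{itemize}
\item[(H1)] $\mu+\int_S(v_0+e_0)\,dx\le\eta$;
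\item[(H2)] $S_1$ is kicked at a time $t_0\le\eta$ with strength $I$, escape velocity $-5$ and defect $\eta$;
\item[(H3)] $J(T,b)\le\eta$, and $E(t;b,x_+)\ge E(0;b,x_+)-\eta$ for $t\le T$;
\item[(H4)] $(\ep,H^0,U+I)$ lies within distance $\eta$ of $\cK$.
\end{itemize}
Then $S_3$ is kicked at time $T$ with strength in $\cI^s$, escape velocity $-\frac12$ and defect $\delta$. Moreover, $J(T,a)\le I+\delta'$.
\end{proposition}

\begin{proposition}[Short-time estimate]\label{short}
Fix the data on an interval $[b,x_+]$ with $b>x_-$, and fix $E_*,\delta>0$. There is $t_\delta>0$ such that
$$J(t,b)\le\delta,\qquad E(t;b,x_+)\ge E(0;b,x_+)-\delta\qquad(t\le t_\delta)$$
for every solution with $\ep\le1$ and total energy at most $E_*$, whatever its data to the left of $b$.
\end{proposition}

These propositions are proved in Sect.~\ref{s4}.

\subsection{Construction of the initial data}

We build the data from right to left. Level $0$ is a slab $[a_0,a_0+m_0]$ with $m_0\le1$ and velocity $U_0=0$. To its right lies a \emph{background} interval, which may be empty. On it, $v_0,e_0$ are any positive step functions, and $u_0$ is any Lipschitz function vanishing at its left end.

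Set
$$c_k=30^k,\qquad m_1=m_0/M_0,\qquad h_k=m_{k+1}c_{k+1},$$
where the masses $m_{k+1}\le m_k/M_0$, $k\ge1$, are chosen below. Fix $\delta_0\in(0,\min\{1,h_0/2\}]$ such that $\delta_0u_0'\le(\gamma-1)e_0$ on the background.

For $k\ge1$, level $k$ is an interval $[a_k,a_{k-1}]$. Together with the first slab of level $k-1$, it forms a standard block under the scaling \eqref{scal} with
$$(m,c,\lambda,\bar U)=(m_k,c_k,\lambda_k,U_{k-1}),\qquad M=m_{k-1}/m_k .$$
We call these the \emph{units of level $k$}. In these units we take
$$U=3-10r_k,\qquad r_k=\frac{h_k}{m_kc_k}.$$
The first slab of level $k$ thus has mass $m_k$ and velocity $U_k=U_{k-1}+c_k(3-10r_k)$.

Our choices will satisfy $r_k\le\frac1{20}$ and $\mu\le\frac12$, and the internal energy of level $k$ will be at most $m_kc_k^2$. Then $0\le U_k\le4c_k$, and $u_0$ is nonincreasing to the left of the background. Level $k$ has mass at most $4m_k$ and energy at most $33m_kc_k^2$. Since $M_0\ge2000$,
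\begin{equation}\label{tail}
\text{the gas left of $a_k$ has mass}\le8m_{k+1}\text{ and energy}\le70\,m_{k+1}c_{k+1}^2 .
\end{equation}
In particular, the total energy is bounded by a number $\bar E$ that is known in advance. We set $x_-=\lim a_k$.

We also choose numbers $\delta_k\le\delta_{k-1}/2$. For $k\ge0$ and a sign $s$, let $\mathbf P_k^s$ denote the following property of a solution:
\begin{quote}
The first slab of level $k$ is kicked at a time $t_0\le\delta_k$, with strength in $h_k\cI^s$, escape velocity $-5c_k$ and defect $\delta_k$.
\end{quote}

\begin{lemma}\label{le-ind}
The data, the numbers $\delta_k$, and viscosities $0<\ep_k\le\delta_{k-1}$ can be chosen so that $v_0\le1$ on all levels, $2\lambda_k\le\delta_{k-1}$, and the following hold for every $k\ge1$ and every solution.
\begin{itemize}
\item[(a)] If $\ep=\ep_k$, then $\mathbf P_{k-1}^+$ holds.
\item[(b)] If $\ep\le\delta_k$ and $\mathbf P_k^s$ holds, then $\mathbf P_{k-1}^{-s}$ holds. Moreover, with $I$ the strength of the kick at $a_k$,
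\begin{equation}\label{window}
I\le J(t,a_k)\le I+h_k/5\qquad(\lambda_k\le t\le2\lambda_k).
\end{equation}
\end{itemize}
\end{lemma}

\pf Suppose that $m_k$, $\delta_{k-1}$ and the data to the right of $a_{k-1}$ have been chosen, except for $v_0,e_0$ on the first slab of level $k-1$. In the units of level $k$, the total energy is bounded by a number $E_*$ that does not depend on later choices. Put $\delta=\delta_{k-1}/(m_kc_k^2)$. The order of the next five steps is essential.

\emph{Step 1: the viscosity.} By Lemma \ref{le-out}(ii), choose $\tilde\ep\in(0,1]$ with $\ep_k:=m_kc_k\tilde\ep\le\delta_{k-1}$, such that the solution with parameters $(\tilde\ep,0,3)$ exits at a time $T\le2$ with type $+$ and residual $\delta$. Let $\eta_1$ be given by Proposition \ref{priori} for $\cK=\{(\tilde\ep,0,3)\}$ and $\delta'=1$.

\emph{Step 2: the next mass.} By \eqref{J} and \eqref{tail},
$$Q(t,a_k)\le70\,m_{k+1}c_{k+1}^2,\qquad J(t,a_k)\le8(\bar Em_{k+1})^{1/2}\qquad\text{for all }t .$$
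So the first slab of level $k$ is always kicked at time $0$ with strength $0$, escape velocity $-5c_k$, and a defect that tends to zero with $m_{k+1}$. Choose $m_{k+1}\le m_k/M_0$ so small that this defect is at most $\eta_1m_kc_k^2$ and that
$$r_k\le\min\{d_0,\ \eta_1/20,\ 1/20\}.$$

\emph{Step 3: the energy of the cushions.} Choose $0<H^0\le\min\{\frac14,\eta_1/2\}$ so that Lemma \ref{le-out}(i) holds with $r=r_k$. Let $\eta_2$ be given by Proposition \ref{priori} with $T=2$ and $\delta'=r_k/5$, for both of the sets
$$\cK^s=\{(0,H^0,3+sd):\ r_k/2\le d\le r_k\}.$$
Set $\eta=\min\{\eta_1,\eta_2,\frac14\}$ and $\mu=\eta/4$.

\emph{Step 4: the time scale and the slabs.} The data to the right of the block are already fixed. By Proposition \ref{short}, we can choose $\lambda_k\le\delta_{k-1}/2$ so small that (H3) holds, in the units of level $k$, with this $\eta$ and $T=2$, for all $\ep\le1$. The change of frame is harmless, since it changes $E(t;b,x_+)-E(0;b,x_+)$ only by $U_{k-1}J(t,b)$. We also require $2c_k\lambda_k\le\mu m_k$, so that $v_0\le1$ on the cushions.

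On each of $S_2$ and $S_3$, take $v_0\le1$ and $e_0$ to be positive constants so small that $\int(v_0+e_0)\,dx\le\eta/4$ in the units of level $k$. On $S_3$, which is the first slab of level $k-1$, we also require $\int(v_0+e_0)\,dx\le\delta_{k-1}$ in the original units.

\emph{Step 5: the next tolerance.} Choose $\delta_k\le\delta_{k-1}/2$ so small that any time, viscosity, volume or energy not exceeding $\delta_k$ is at most $\eta/8$ in the units of level $k$. In particular, $\delta_k\le\lambda_k$. Step 4 of the next stage then completes the verification of (H1).

We now check the conclusions. Since $U_{k-1}\ge0$, the escape velocity $-5c_k$ is at most $-5$ in the units of level $k$. An escape velocity $-\frac12$ in these units is
$$U_{k-1}-c_k/2\le4c_{k-1}-15c_{k-1}\le-5c_{k-1}$$
in the original units. A strength in $\cI^s$ becomes a strength in $h_{k-1}\cI^s$.

For (a), Step 2 gives (H2) with $I=0$. The point $(\tilde\ep,H^0,3-10r_k)$ is within $\eta_1$ of $(\tilde\ep,0,3)$. So Proposition \ref{priori} yields $\mathbf P^+_{k-1}$.

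For (b), property $\mathbf P_k^s$ gives (H2) with a strength in $r_k\cI^s$. Hence
$$U+I\in3+r_k(\cI^s-10)=\{3+sd:\ r_k/2\le d\le r_k\},$$
and (H4) holds for $\cK^s$. Proposition \ref{priori} yields $\mathbf P_{k-1}^{-s}$ and $J(2\lambda_k,a_k)\le I+h_k/5$. Since $J$ is nondecreasing and $t_0\le\lambda_k$, this is \eqref{window}. \qed

\subsection{Proof of Theorems \ref{thm1} and \ref{thm2}}

The data are admissible, and solutions exist for all $\ep\le\delta_0$ by Proposition \ref{exist}. Take $\ep=\ep_n$. Since $\ep_n\le\delta_k$ for all $k<n$, Lemma \ref{le-ind} shows that
\begin{equation}\label{parity}
\mathbf P_k^s\ \text{holds with}\ s=(-1)^{n-1-k},\qquad 0\le k\le n-1 .
\end{equation}

Fix $k\ge1$ and $t\in[\lambda_k,2\lambda_k]$. By \eqref{window} and \eqref{parity}, for $n>k$ the quantity
$$J(t,a_k)=\int_{x_-}^{a_k}(u_0-u^{\ep_n})\,dx$$
is alternately at least $10.5h_k$ and at most $9.7h_k$. The sequence $u^{\ep_n}$ is bounded in $L^\infty(0,\infty;L^2(\Omega))$, so convergence in distributions would imply weak convergence in $L^2$. Since $\lambda_k\to0$, there is no limit in $\mathcal D'((0,T)\times\Omega)$ for any $T>0$.

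To prove \eqref{osc}, take an empty background, $m_0=1$, $\omega=(a_0,x_+)$ and $h=h_0$. Let $I$ be the strength of the kick at $a_0$. For $t\ge1$ we have
$$P:=\int_\omega u^{\ep_n}(t)\,dx=J(t,a_0)\ge I>0 .$$
The initial energy of $\omega$ is at most $\delta_0$. So \eqref{EQ} and \eqref{kick} give
$$\tfrac12P^2\le2\delta_0+\tfrac12I^2-5(P-I).$$
Hence $I\le P\le I+h/5$, and \eqref{osc} follows from \eqref{parity} with $k=0$. This proves Theorem \ref{thm1}.

For Theorem \ref{thm2}, approximate the given triple by positive step functions and a Lipschitz velocity, and use these as the background. A Galilean transformation, undone afterwards, makes the velocity vanish at the left end. As $m_0\to0$, the added gas has mass, volume and energy tending to zero. Finally, map the resulting interval onto $(0,1)$ by a translation and by \eqref{scal} with $c=1$, $\bar U=0$ and $\lambda=m$. This keeps the values of $(v,u,e)$ and multiplies $\ep$ by a constant. The map tends to the identity as $m_0\to0$, so the data converge to the background in $L^1\times L^2\times L^1$. \qed

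\section{A-priori estimates}\label{s4}

In Sects.~\ref{s41}--\ref{s43} we prove Proposition \ref{priori}. It suffices to consider a sequence of solutions satisfying (H1)--(H4) with $\eta\to0$, and to show that the conclusions eventually hold along a subsequence. We may assume that $(\ep,H^0,U+I)$ converges to a point of $\cK$. Let $(\bar L,\bar V,\bar H)$ be the solution of \eqref{ode}, \eqref{ode0} with the limit parameters. Below, $C$ is independent of the member of the sequence, and $o(1)$ tends to zero along the sequence, uniformly in time.

\subsection{Relative entropy method}\label{s41}

For $j=1,2$, let $\omega_j$ be the continuous function that rises linearly from $0$ to $1$ across $S_j$, equals $1$ on $C_j$, falls linearly to $0$ across $S_{j+1}$, and vanishes elsewhere. Then $\omega_1+\omega_2\le1$. Set
$$L_j=\int\omega_jv\,dx=\ell_j+z_j,\qquad \ell_j=\int_{C_j}v\,dx,\qquad z_j=\int_S\omega_jv\,dx,\qquad z=z_1+z_2 .$$
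With $\langle u\rangle_i$ the mean of $u$ over $S_i$, we have
\begin{equation}\label{Lp}
L_j'=\int\omega_ju_x\,dx=\langle u\rangle_{j+1}-\langle u\rangle_j,\qquad |L_j'|\le C .
\end{equation}

We define the reference energies and velocities from these actual volumes:
\begin{equation}\label{ref}
\begin{gathered}
H_j'=-(\gamma-1)\frac{L_j'}{L_j}H_j+\frac{\ep}{L_j}\min\{(L_j')^2,(\ell_j')^2\},\qquad
H_j(0)=H^0\Big(\frac{\ell_j(0)}{L_j(0)}\Big)^{\gamma-1},\\
M_iV_i'=F_{i-1}-F_i,\qquad F_j=\frac{(\gamma-1)H_j-\ep L_j'}{L_j},\qquad V(0)=(U+I,1,0),
\end{gathered}
\end{equation}
where $F_0=F_3=0$. The first equation can be written as
\begin{equation}\label{rho}
H_j'=-F_jL_j'-\rho_j,\qquad 0\le\rho_j\le\frac{2|L_j'|}{L_j}\,\ep|z_j'| ,
\end{equation}
because $(L_j')^2-(\ell_j')^2\le2L_j'z_j'$.

Write $\Delta_j=V_{j+1}-V_j$. The reference velocity and the relative entropy are
$$\bar u=V_1+\sum_{j=1}^2\Delta_j\zeta_j,\qquad \zeta_j(t,x)=\frac1{L_j}\int_a^x\omega_jv\,dx',$$
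$$\cG=\int_a^b\Big(\frac{(u-\bar u)^2}2+e\Big)dx-H_1-H_2 .$$
The following lemma shows that $\cG$ is coercive. It is the only place where we use the second law of thermodynamics in this proof.

\begin{lemma}\label{le-ent}
For $j=1,2$,
$$\int_{C_j}e\,dx\ge H_j+(\gamma-1)\frac{H_jz_j}{L_j}.$$
Consequently,
\begin{equation}\label{coer}
\cG\ge\frac12\|u-\bar u\|_{L^2(a,b)}^2+\int_Se\,dx+(\gamma-1)\sum_j\frac{H_jz_j}{L_j},\qquad
0\le\int\omega_je\,dx-H_j\le\cG .
\end{equation}
\end{lemma}

\pf The function $A=pv^\gamma$ satisfies
\begin{equation}\label{A}
A_t=(\gamma-1)\ep v^{\gamma-2}u_x^2 .
\end{equation}
Let $Z=\int_{C_j}A^\alpha dx$. Since $1<\gamma<2$, the inequalities of Cauchy-Schwarz and H\"older give
$$(\ell_j')^2\le\int_{C_j}A^{\alpha-1}v^{\gamma-2}u_x^2\,dx\int_{C_j}A^{1-\alpha}v^{2-\gamma}dx,\qquad
\int_{C_j}A^{1-\alpha}v^{2-\gamma}dx\le Z^{\gamma-1}\ell_j^{2-\gamma}.$$
Hence, using $\ell_j\le L_j$ and \eqref{ref},
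$$(Z^\gamma)'\ge(\gamma-1)\ep\,\ell_j^{\gamma-2}(\ell_j')^2\ge(\gamma-1)\big(H_jL_j^{\gamma-1}\big)' .$$
At $t=0$ we have $Z^\gamma=(\gamma-1)H_jL_j^{\gamma-1}$, because the cushion is uniform. On the other hand, $A^\alpha=((\gamma-1)e)^\alpha v^{1-\alpha}$, so H\"older's inequality gives
$$Z^\gamma\le(\gamma-1)\ell_j^{\gamma-1}\int_{C_j}e\,dx .$$
Therefore $\int_{C_j}e\,dx\ge H_j(1-z_j/L_j)^{1-\gamma}$. The first assertion follows by convexity. The bounds \eqref{coer} follow from it and from $\omega_1+\omega_2\le1$. \qed

Let $T_*\le T$ be the largest time up to which $(L,V,H)$ stays within distance
$$\tfrac12\min\Big\{1,\ \min_{j,\ t\le T}\bar L_j(t)\Big\}$$
of $(\bar L,\bar V,\bar H)$. On $[0,T_*]$, the quantities $L_j,1/L_j,V_i,V_i',H_j,H_j',\cG$ are bounded by $C$, and $V_1\ge-\frac92$. Also $T_*\ge1/C>t_0$. The next two lemmas are stated on $[0,T_*]$.

\begin{lemma}\label{le-vol}
We have
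\begin{equation}\label{vol}
\sum_j\int_0^t\ep|z_j'|\,ds\le o(1)+C\int_0^t\cG\,ds,\qquad z(t)\le o(1)+C\cG(t)+C\int_0^t\cG\,ds .
\end{equation}
\end{lemma}

\pf By \eqref{stress}, $\sigma\ge0$ and \eqref{coer},
$$\ep z_j'=\int_S\omega_j\big((\gamma-1)e-v\sigma\big)dx\le(\gamma-1)\cG .$$
Since $z_j\ge0$ and $z_j(0)\le\eta$, this gives the first inequality. If the limit of $\ep$ is positive, it also gives the second.

Otherwise the limit of $H^0$ is positive. Since $H_jL_j^{\gamma-1}$ is nondecreasing, we then have $H_j\ge1/C$, and \eqref{coer} gives $z\le C\cG$. \qed

\begin{lemma}\label{le-rel}
We have
\begin{equation}\label{rel}
\begin{aligned}
\cG(t)\le{}&\cG(0)+Q(t,a)-\int_0^tV_1\,\sigma(s,a)\,ds+o(1)\\
&+C\int_0^t\Big(\cG+z+\sum_j\ep|z_j'|\Big)ds .
\end{aligned}
\end{equation}
\end{lemma}

\pf We have $\bar u(t,a)=V_1$, $\bar u(t,b)=V_3$ and $\bar u_x=v\sum_j\omega_j\Delta_j/L_j$. The momentum equation gives
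\begin{equation}\label{id1}
\frac d{dt}\int_a^b\Big(\frac{\bar u^2}2-u\bar u\Big)dx=V_3\sigma(t,b)-V_1\sigma(t,a)-\int_a^b\sigma\bar u_x\,dx-\int_a^b(u-\bar u)\bar u_t\,dx .
\end{equation}
By \eqref{stress}, \eqref{Lp} and \eqref{coer},
\begin{equation}\label{id2}
\int_a^b\sigma\bar u_x\,dx=\sum_j\frac{\Delta_j}{L_j}\Big((\gamma-1)\int\omega_je\,dx-\ep L_j'\Big)=\sum_j\Delta_jF_j+O(\cG).
\end{equation}

We next estimate the last term of \eqref{id1}. Let $\chi_j$ equal $1$ to the right of $C_j$ and $0$ elsewhere. On $S$ we have $|\zeta_j-\chi_j|\le z_j/L_j$. Therefore
\begin{equation}\label{ubar}
\bar u=V_i+O(z),\qquad \bar u_t=V_i'+O(z)+\sum_j\Delta_j\partial_t\zeta_j\qquad\text{on }S_i .
\end{equation}
On the cushions, $\bar u=O(1)$ and $\bar u_t=O(1)+\sum_j\Delta_j\partial_t\zeta_j$.

For $x\in S_j$, integration by parts gives
$$L_j\partial_t\zeta_j=\omega_j(u-V_j)-\frac1{M_j}\int_{S_j\cap(a,x)}(u-V_j)\,dx'-\zeta_jL_j' .$$
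The symmetric formula holds on $S_{j+1}$, with $V_{j+1}$ and $1-\zeta_j$ in place of $V_j$ and $\zeta_j$. On $C_j$,
$$L_j\partial_t\zeta_j=u-\langle u\rangle_j-\zeta_jL_j'=u-\bar u+O(1).$$
Elsewhere $\partial_t\zeta_j=0$. It follows that
$$\|\partial_t\zeta_j\|_{L^2(a,b)}\le C\big(\sqrt{\cG}+z+\sqrt\mu\big).$$
Since $z$ is bounded, we obtain
\begin{equation}\label{id3}
\begin{aligned}
\int_a^b(u-\bar u)\bar u_t\,dx&=\sum_iM_iV_i'\big(\langle u\rangle_i-V_i\big)+O(\cG+z+\mu)\\
&=\sum_jF_j(L_j'-\Delta_j)+O(\cG+z+\mu).
\end{aligned}
\end{equation}

The leading terms of \eqref{id2} and \eqref{id3} add up to $\sum_jF_jL_j'$. By \eqref{rho}, this equals $-\sum_j(H_j'+\rho_j)$. Since
$$\cG=E(t;a,b)+\int_a^b\Big(\frac{\bar u^2}2-u\bar u\Big)dx-H_1-H_2,$$
we conclude that
$$\frac d{dt}\big(\cG-E(t;a,b)\big)=V_3\sigma(t,b)-V_1\sigma(t,a)+\rho_1+\rho_2+O(\cG+z+\mu).$$
By \eqref{EQ} and (H3),
$$E(t;a,b)-E(0;a,b)\le Q(t,a)+\eta,\qquad \int_0^t|V_3|\,\sigma(s,b)\,ds\le C\eta .$$
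Integrating in time and using \eqref{rho} gives \eqref{rel}. \qed

\subsection{Convergence to the three-body motion}\label{s42}

At time $0$, the functions $u_0$ and $\bar u$ differ by $I+o(1)$ on $S_1$ and by $o(1)$ on $S_2\cup S_3$. Together with (H1), this gives $\cG(0)=I^2/2+o(1)$. On $[0,t_0]$ we have $V_1=U+I+o(1)$. Thus, for $t\in[t_0,T_*]$, hypothesis (H2) and $V_1\ge-\frac92$ give
\begin{align*}
&\cG(0)+Q(t,a)-\int_0^tV_1\sigma(s,a)\,ds\\
&\qquad\le\frac{I^2}2+UI+\frac{I^2}2-(U+I)I-\int_{t_0}^t(5+V_1)\sigma(s,a)\,ds+o(1)\\
&\qquad\le-\frac12\big(J(t,a)-I\big)+o(1).
\end{align*}
Also $\int_0^{t_0}\cG\,ds=o(1)$. Lemmas \ref{le-vol} and \ref{le-rel} therefore yield
$$\cG(t)+\frac12\big(J(t,a)-I\big)\le o(1)+C\int_{t_0}^t\cG\,ds .$$
By Gronwall's inequality and Lemma \ref{le-vol},
\begin{equation}\label{conv}
\cG(t)+z(t)+\big(J(t,a)-I\big)+\sum_j\int_0^t\rho_j\,ds=o(1)\qquad(t_0\le t\le T_*).
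\end{equation}

By \eqref{Lp}, \eqref{ubar} and \eqref{conv}, $L_j'=\Delta_j+o(1)$ on $[t_0,T_*]$. In view of \eqref{ref} and \eqref{rho}, the triple $(L,V,H)$ solves \eqref{ode} up to errors that tend to zero in $L^1(0,T_*)$. Its initial values converge to those of $(\bar L,\bar V,\bar H)$. The vector field is Lipschitz on the region under consideration, so
$$(L,V,H)=(\bar L,\bar V,\bar H)+o(1)\quad\text{on }[0,T_*].$$
Hence eventually $T_*=T$. In particular $J(T,a)\le I+\delta'$, and
\begin{equation}\label{final}
\|u(T)-\bar V_i(T)\|_{L^2(S_i)}=o(1),\qquad i=1,2,3 .
\end{equation}

\subsection{Energy estimates after the collision}\label{s43}

It remains to prove \eqref{kick} for $S_3$, for all $t\ge T$. In this subsection $\bar V_i$ and $\bar H_j$ denote values at time $T$, and $a'$ is the left end of $S_3$. By \eqref{J}, \eqref{final} and (H3),
$$I':=J(T,a')=\int_{S_3}u(T)\,dx+J(T,b)=M\bar V_3+o(1).$$
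So eventually $I'\in\cI^s$.

Put $D(x)=J(t,x)-J(T,x)\ge0$, so that $u(t)-u(T)=-D_x$. Let $\hat u(x)$ equal $\bar V_1$ on $S_1$ and $\bar V_2$ on $S_2\cup C_2$, and let it be affine on $C_1$. By \eqref{exit}, $\hat u$ is nondecreasing. Using $u^2/2\ge\hat uu-\hat u^2/2$, an integration by parts and \eqref{final}, we find
\begin{align*}
E(t;a,a')&\ge\int_a^{a'}\Big(\hat u\,u(T)-\frac{\hat u^2}2\Big)dx+\bar V_1D(a)-\bar V_2D(a')+\int_a^{a'}\hat u'D\,dx\\
&\ge\frac{\bar V_1^2}2+\bar V_2^2+\bar V_1D(a)-\bar V_2D(a')-o(1).
\end{align*}
On the other hand, (H1) and (H2) give
$$E(0;a,a')=\frac{U^2}2+1+2H^0+o(1),\qquad Q(t,a)\le UI+\frac{I^2}2-5D(a)+o(1).$$

We insert these bounds into the identity $Q(t,a')=Q(t,a)+E(0;a,a')-E(t;a,a')$. Conservation of energy for \eqref{ode} reads
$$\frac{(U+I)^2}2+1+2H^0=\frac{\bar V_1^2}2+\bar V_2^2+\frac{M\bar V_3^2}2+\bar H_1+\bar H_2+o(1).$$
Hence
$$Q(t,a')\le\frac{(I')^2}{2M}+\bar H_1+\bar H_2-(5+\bar V_1)D(a)+\bar V_2D(a')+o(1).$$
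The term $o(1)$ does not depend on $t\ge T$. Since $\bar V_1\ge-4$, $\bar V_2<-\frac12$ and $\bar H_1+\bar H_2<\delta$, we eventually have
$$Q(t,a')\le\frac{(I')^2}{2M}-\frac12\big(J(t,a')-I'\big)+\delta\qquad(t\ge T).$$
This is \eqref{kick} for $S_3$, whose initial velocity is $0$. Proposition \ref{priori} is proved. \qed

\subsection{Short-time estimate}

We prove Proposition \ref{short}. The case $b=x_+$ is trivial. For a Lipschitz function $\psi$ with compact support in $(b,x_+)$, the first equation of \eqref{ns} gives
\begin{equation}\label{weakv}
\Big|\int\psi(v-v_0)\,dx\Big|\le C_\psi t .
\end{equation}
Here and below, constants depend only on $\psi$, $E_*$ and the data on $[b,x_+]$.

Let $x_0\in[b,x_+)$ and $\tau>0$. Take such a function $\psi\ge0$, not identically zero, supported in $(x_0,x_0+\tau)$. Set $L=\int\psi v\,dx$ and $\zeta=L^{-1}\int_b^x\psi v\,dx'$. For small $t$, \eqref{weakv} bounds $L$ from below, and $|L'|+\|\zeta_t\|\le C_\psi$. Therefore
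$$\Big|\frac d{dt}\int_b^{x_+}u\zeta\,dx\Big|=\Big|\frac{(\gamma-1)\int\psi e\,dx-\ep L'}{L}+\int u\zeta_t\,dx\Big|\le C_\psi .$$
The function $\zeta$ takes values in $[0,1]$ and equals the indicator of $(x_0,x_+)$ outside an interval of length $\tau$. So \eqref{J} gives
$$J(t,x_0)\le C_\psi t+2\sqrt{2E_*\tau}.$$
Moreover, $J$ is uniformly H\"older continuous in $x$. Hence $J(t,x)\to0$ as $t\to0$, uniformly in $x\in[b,x_+]$ and over all the solutions considered.

For the kinetic energy this gives
$$\int_b^{x_+}\frac{u^2-u_0^2}2\,dx\ge\int_b^{x_+}u_0(u-u_0)\,dx=u_0(b)J(t,b)+\int_b^{x_+}u_0'J\,dx\to0 .$$
For the internal energy, \eqref{A} and convexity give
$$e\ge e_0(v/v_0)^{1-\gamma}\ge e_0-p_0(v-v_0).$$
Choose a Lipschitz function $0\le\psi\le1$ that vanishes near $b$, near $x_+$ and near the jumps of $p_0$, with $\int_b^{x_+}(1-\psi)e_0\,dx\le\delta/2$. Applying \eqref{weakv} to $\psi p_0$, we get
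$$\int_b^{x_+}e\,dx\ge\int_b^{x_+}e_0\,dx-\frac\delta2-Ct .$$
Proposition \ref{short} follows. \qed

\subsection{Global existence}

We prove Proposition \ref{exist}. Now $\ep$ is fixed. Let $x_n\downarrow x_-$. On $\Omega_n=(x_n,x_+)$ we solve
\begin{equation}\label{sys}
\ep v_t=(\gamma-1)e-\sigma v,\qquad \ep e_t=\sigma^2v-(\gamma-1)\sigma e,\qquad v\sigma_t+\gamma\sigma v_t=\ep\sigma_{xx},
\end{equation}
with $\sigma=0$ on $\partial\Omega_n$. The initial stress $\sigma_0$ is given by \eqref{stress}. It is bounded and nonnegative on $\Omega_n$.

\emph{Local solutions.} Given $\hat\sigma$ with $0\le\hat\sigma\le2\|\sigma_0\|_{L^\infty}$, solve the first two equations with $\hat\sigma$ in place of $\sigma$. They form a linear cooperative system of ordinary differential equations, so $v,1/v,e,v_t$ are bounded and $v,e>0$. Then solve the third equation, which is linear in $\sigma$. For a short time, the maximum principle gives $0\le\sigma\le2\|\sigma_0\|_{L^\infty}$. The standard energy estimates bound $\sigma_x$ and $\sqrt t\,\sigma_t$ in $L^2$. So the map $\hat\sigma\mapsto\sigma$ is continuous and compact in $L^2$, and Schauder's theorem gives a local solution.

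Put $u=u_0-\int_0^t\sigma_x\,ds$. By \eqref{sys}, $e_t=-\sigma v_t$ and
$$\partial_t(\ep u_x)=-\ep\sigma_{xx}=\partial_t\big((\gamma-1)e-v\sigma\big).$$
Hence $u_x=v_t$, and \eqref{ns} holds.

\emph{Uniform bounds.} The energy is conserved, so $\|u\|$ and $J$ are bounded uniformly in $n$. Since $\ep(\log v)_t\ge-\sigma$, we get $v\ge v_0e^{-J/\ep}\ge v_0/C$.

Let $\psi$ be the square of a smooth cutoff that vanishes near $x_-$ and equals $1$ near $x_+$, and put $f=\psi\sigma$. Multiplying the last equation of \eqref{sys} by $\psi^2\sigma$ gives
$$\frac d{dt}\int\frac{vf^2}2\,dx+\ep\|f_x\|^2=(2\gamma-1)\int uff_x\,dx+\ep\int(\psi')^2\sigma^2dx .$$
For Lipschitz $\varphi\ge0$ compactly supported in $\Omega_n$,
$$\int\varphi v\sigma\,dx=(\gamma-1)\int\varphi e\,dx+\ep\int\varphi'u\,dx\le C_\varphi .$$
Since $(\psi')^2\le C\psi$ and $\sigma\ge0$, it follows that $\int(\psi')^2\sigma^2dx\le C\|f\|_{L^\infty}$. Using $\|f\|_{L^\infty}^2\le2\|f\|\|f_x\|$ and Gronwall's inequality, we bound $f$ in
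$$L^\infty_tL^2_x\cap L^2_tH^1_x\subset L^4_tL^\infty_x$$
on bounded time intervals, uniformly for large $n$. The first two equations of \eqref{sys} then bound $v$ and $e$ in $L^\infty$, and $u_x=v_t$ in $L^\infty_tL^2_x\cap L^4_tL^\infty_x$, away from $x_-$. Multiplying the last equation by $t\psi^2\sigma_t$ bounds $\sqrt t\,\psi\sigma_t$ in $L^2$.

For fixed $n$, the same estimates hold with $\psi\equiv1$. The maximum principle then bounds $\sigma$ in $L^\infty$, so the solution on $\Omega_n$ is global.

\emph{Passage to the limit.} Along a subsequence, $\sigma_n$ converges strongly in $L^2$ away from $x_-$. We may assume that it converges in $L^2(0,T)$ for almost every $x$ and every $T$. By the first two equations of \eqref{sys}, $(v_n,e_n)$ converges for almost every $x$, locally uniformly in $t$. Also $u_n$ converges locally uniformly.

The limit satisfies (S1). Here $e>0$ because $pv^\gamma$ is nondecreasing. The limit satisfies (S2), because the corresponding identity holds on $\Omega_n$ and $\|u_n\|\le C$. It satisfies (S3) by Fatou's lemma. \qed

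\end{document}
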